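\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\Mw}{\CM(k)\otimes_{\mathrm{wot}}B(\ell^2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Short Proof of the McCullough--Trent Theorem]
{A Short Proof of the McCullough--Trent Theorem\\ on the Douglas Property}
\author{Claude}
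\date{Autonomous unpublished manuscript}

\begin{abstract}
McCullough and Trent showed that a nice reproducing kernel is a complete
Pick kernel exactly when its multiplier algebra has the Douglas property.
We derive both implications from one identity for the projection onto the
functions vanishing at a point. The implication they quote from Ball, Trent
and Vinnikov becomes an argument of Hahn--Banach type, with no realization
formula. We also give a uniform proof that factorization fails for the
Bergman spaces of balls and the Hardy spaces of balls and polydisks in
several variables.
\end{abstract}
\maketitle

\section{Introduction}

Suppose $A$ and $B$ are bounded operators on a Hilbert space and
$AA^*\succeq BB^*$. Then $A^*h\mapsto B^*h$ is a contraction on the range
of $A^*$, and any contractive extension $C^*$ of it to the whole space
satisfies $AC=B$. This is the Douglas Lemma \cite{D}. Leech \cite{L} proved
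that if $A$ and $B$ are analytic Toeplitz operators, then $C$ can be chosen
to be one too. Ball, Trent and Vinnikov \cite{BTV} extended Leech's theorem
to multipliers of complete Pick kernels. McCullough and Trent \cite{MT}
showed that, within a large class of kernels, it extends no further.

This note gives a short, self-contained proof of the resulting
characterization by staying close to the proof of the Douglas Lemma. An
operator is a multiplier when its adjoint preserves certain subspaces, one
for each point of the underlying set. A single inequality decides whether a
partially defined contraction can be extended so as to preserve one such
subspace. The complete Pick property implies this inequality, and a special
case of the inequality is the complete Pick property.

Subsections~\ref{ss:kernels} and~\ref{ss:douglas} fix the terminology,
which follows \cite{MT}. Subsection~\ref{ss:main} contains the statements
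and a comparison with earlier proofs.

\subsection{Reproducing kernels and multiplier algebras}
\label{ss:kernels}
Throughout, $k$ is a positive semi-definite function on
$\Omega\times\Omega$, for some set $\Omega$, with $k(z,z)>0$ for all $z$.
Its reproducing kernel Hilbert space is $H^2(k)$, and $k_w=k(\cdot,w)$.
Inner products are linear in the first variable, so
$\ip{k_w}{k_z}=k(z,w)$. The multiplier algebra $\CM(k)$ consists of the
bounded operators on $H^2(k)$ of the form $M_\phi f=\phi f$.

Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$, and put
\[
  \cH=H^2(k)\otimes\ell^2,\qquad \cH_z=\{k_z\otimes u: u\in\ell^2\}.
\]
We call the closed subspace $\cH_z$ the \emph{fiber} at $z$. The linear
span of the fibers is dense in $\cH$. Each $f\in\cH$ is an $\ell^2$-valued
function, with $\ip{f(z)}{u}=\ip{f}{k_z\otimes u}$. A \emph{row multiplier}
is a function $p:\Omega\to B(\ell^2,\mathbb C)$ for which $f\mapsto pf$ is
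a bounded map from $\cH$ to $H^2(k)$. We regard $p(z)^*$ as a vector in
$\ell^2$.

\begin{definition}
The kernel $k$ is \emph{nice} if $H^2(k)$ is separable and some row
multipliers $p$ and $q$ satisfy
\begin{equation}\label{eq:nice}
  k(z,w)\,[p(z)p(w)^*-q(z)q(w)^*]=1\qquad(z,w\in\Omega).
\end{equation}
\end{definition}

\begin{definition}
The kernel $k$ is a \emph{complete Pick kernel} if, for every
$\omega\in\Omega$, some positive semi-definite function $L_\omega$ satisfies
\begin{equation}\label{eq:np}
  k(z,w)-\frac{k(z,\omega)k(\omega,w)}{k(\omega,\omega)}
   =L_\omega(z,w)\,k(z,w)\qquad(z,w\in\Omega).
\end{equation}
\end{definition}

The function $L_\omega$ in \cite{MT} differs from this one by the positive
factor $k(\omega,\omega)$.

\subsection{The Douglas Property}
\label{ss:douglas}
Write $\Mw$ for the closed linear span, in the weak operator topology (wot)
of $B(\cH)$, of the operators $M_\phi\otimes R$ with $M_\phi\in\CM(k)$ and
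$R\in B(\ell^2)$.

\begin{definition}
The algebra $\CM(k)$ has the \emph{Douglas property} if, for all
$A,B\in\Mw$ with $AA^*\succeq BB^*$, some contraction $C\in\Mw$ satisfies
$AC=B$.
\end{definition}

\subsection{Main Results}
\label{ss:main}

\begin{theorem}\label{thm:main}
If $k$ is nice and $\CM(k)$ has the Douglas property, then $k$ is a
complete Pick kernel. In the other direction, the multiplier algebra of
every complete Pick kernel has the Douglas property.
\end{theorem}

This is \cite[Theorem~1.10]{MT}, where the converse is stated for kernels
without zeros. Separable spaces whose kernels have zeros are treated by a
further argument in \cite[Theorem~7.1]{MT}. The proof of the converse given
here needs neither nonvanishing nor separability.

The idea of the forward implication is that of McCullough and Trent: factor
$q$ through $p$ and pass to the functions vanishing at $\omega$. Knese
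\cite{K} uses the same passage. Here it takes one application of
Lemma~\ref{lem:identity}. No auxiliary positive operator is constructed,
and the factor $C$ is never represented by a symbol.

Most of the saving is in the converse, which \cite{MT} quotes from
\cite{BTV}; see also \cite[Theorem~8.57]{AM2}. The usual proof normalizes
$k$, factors $1-1/k$, and factors the operator-valued kernel of
$AA^*-BB^*$. It then builds an isometry from these factors, forms the
transfer function, and checks that this function is a contractive
multiplier solving the equation. We replace those steps by
Lemma~\ref{lem:identity}, which is already needed for the forward
implication, the elementary Lemma~\ref{lem:extend}, and a maximality
argument. In exchange, we obtain no formula for $C$.

Extending one point at a time is an old strategy in Pick interpolation, due
to Agler, McCullough \cite{M} and Quiggin \cite{Q}; see also
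\cite{AM1,MTs}. Shimorin \cite{S} used it for commutant lifting. Its usual
tool is Parrott's theorem \cite{P}. Lemma~\ref{lem:extend} is a form of that
theorem, and is closely related to the interpolation theorem for nest
algebras in \cite{KMT}. What keeps the present argument short is that the
strategy is applied directly to the map $A^*h\mapsto B^*h$, on domains that
need not be closed or contain any whole fiber. Thus there is no reduction
to finite sets or finite matrices, no block matrix to compute, and no need
for the kernel functions to be linearly independent. Beyond basic Hilbert
space theory, we use only the Schur product theorem (the entrywise product
of positive semi-definite matrices is positive semi-definite) and Zorn's
lemma. For a recent treatment of factorization for pairs of kernels,
see \cite{LMT}.

We also prove the companion result, \cite[Theorem~1.12]{MT}. As usual,
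$A^2$ and $H^2$ denote the Bergman and Hardy spaces, and $\mathbb B^d$ and
$\mathbb D^d$ denote the unit ball and polydisk in $\mathbb C^d$.

\begin{theorem}\label{thm:aux}
Let $k$ be the kernel of $A^2(\mathbb B^d)$ with $d\ge1$, or of
$H^2(\mathbb B^d)$ or $H^2(\mathbb D^d)$ with $d\ge2$. Then some
$A,B\in\Mw$ satisfy $AA^*\succeq BB^*$, while $AX\ne B$ for every
$X\in\Mw$.
\end{theorem}

Section~\ref{sec:prelim} contains three lemmas. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:main}, and Theorem~\ref{thm:aux}, independently,
in Section~\ref{sec:aux}. Section~\ref{sec:eg} gives an example and a
question.

\section{Preliminary Results}
\label{sec:prelim}

The first lemma is standard. For $T\in B(\cH)$, let $T_{ij}=V_i^*TV_j$
denote its matrix entries, where $V_jf=f\otimes e_j$.

\begin{lemma}\label{lem:fibers}
An operator $T\in B(\cH)$ belongs to $\Mw$ if and only if
$T^*\cH_z\subseteq\cH_z$ for every $z\in\Omega$. In that case each $T_{ij}$
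belongs to $\CM(k)$.
\end{lemma}

\begin{proof}
For $S\in B(H^2(k))$ we have $(Sf)(z)=\ip{f}{S^*k_z}$. Hence $S=M_\phi$ if
and only if $S^*k_z=\overline{\phi(z)}k_z$ for all $z$. In particular, the
adjoint of $M_\phi\otimes R$ preserves every fiber, and this property
passes to sums and wot limits.

Conversely, if $T^*$ preserves every fiber, then
$T_{ij}^*k_z=V_j^*T^*(k_z\otimes e_i)$ is a multiple of $k_z$ for each $z$.
Thus $T_{ij}\in\CM(k)$. Finally, $T$ is the strong limit of
$\sum_{i,j\le n}T_{ij}\otimes E_{ij}$, where the $E_{ij}$ are the matrix
units on $\ell^2$.
\end{proof}

Let $Q_\omega$ be the orthogonal projection of $\cH$ onto
$\cH_\omega^\perp$, the space of functions vanishing at $\omega$. Both
implications of Theorem~\ref{thm:main} rest on the next identity.

\begin{lemma}\label{lem:identity}
Let $L_\omega$ be any function satisfying \eqref{eq:np}. Given
$x_j,y_j\in\cH_{z_j}$ for $1\le j\le n$, put
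\[
  x=\sum_j x_j,\qquad y=\sum_j y_j,\qquad
  G_{ij}=\ip{x_j}{x_i}-\ip{y_j}{y_i}.
\]
Then
\begin{equation}\label{eq:identity}
  \|Q_\omega x\|^2-\|Q_\omega y\|^2=\sum_{i,j}L_\omega(z_i,z_j)\,G_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
We have
$Q_\omega(k_w\otimes u)
 =\bigl(k_w-\frac{k(\omega,w)}{k(\omega,\omega)}k_\omega\bigr)\otimes u$.
So \eqref{eq:np} says that
$\ip{Q_\omega\xi}{\eta}=L_\omega(z,w)\ip{\xi}{\eta}$ for $\xi\in\cH_w$ and
$\eta\in\cH_z$. Now expand $\ip{Q_\omega x}{x}-\ip{Q_\omega y}{y}$.
\end{proof}

The last lemma has nothing to do with kernels. Contractions are always
linear, but their domains need not be closed.

\begin{lemma}\label{lem:extend}
Let $\cN$ be a closed subspace of $\cH$, and let $Q$ be the orthogonal
projection onto $\cN^\perp$. Suppose $X:\cD\to\cH$ is a contraction on a
subspace $\cD\subseteq\cH$, and
\[
  \|QXx\|\le\|Qx\|\qquad(x\in\cD).
\]
Then $X$ extends to a contraction on $\cD+\cN$ that maps $\cN$ into $\cN$.
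\end{lemma}

\begin{proof}
For $x\in\cD$ and $v\in\cN$ we have $\|x+v\|\ge\|Qx\|\ge\|QXx\|$. Hence
\[
  \|(x,v)\|_*^2=\|x+v\|^2-\|QXx\|^2
\]
is the quadratic form of a semi-inner product on $\cD\times\cN$. Let $\cK$
be the Hilbert space obtained by factoring out null vectors and completing,
and let $[x,v]$ be the class of $(x,v)$. Since
\[
  \|(I-Q)Xx\|^2=\|Xx\|^2-\|QXx\|^2\le\|(x,0)\|_*^2,
\]
the map $[x,0]\mapsto(I-Q)Xx$ is a well-defined contraction from a subspace
of $\cK$ into $\cN$. Extend it by continuity, and by zero on the orthogonal
complement, to a contraction $T:\cK\to\cN$. Then
\[
  \|QXx+T[x,v]\|^2=\|QXx\|^2+\|T[x,v]\|^2\le\|x+v\|^2 .
\]
Therefore $x+v\mapsto QXx+T[x,v]$ is a well-defined contraction on
$\cD+\cN$. It sends $x$ to $Xx$ and $v$ to $T[0,v]\in\cN$.
\end{proof}

\section{The Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{The forward implication}
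Suppose $k$ is nice and $\CM(k)$ has the Douglas property. Define
$A,B\in B(\cH)$ by $Af=(pf)\otimes e_1$ and $Bf=(qf)\otimes e_1$. Consider
a finite sum $h=\sum_j k_{z_j}\otimes u_j$, and put $c_j=\ip{u_j}{e_1}$.
By the reproducing property, $A^*$ and $B^*$ send $k_{z_j}\otimes u_j$ to
\[
  x_j=c_j\,k_{z_j}\otimes p(z_j)^*\qquad\text{and}\qquad
  y_j=c_j\,k_{z_j}\otimes q(z_j)^*,
\]
respectively. Thus $A,B\in\Mw$ by Lemma~\ref{lem:fibers}. In the notation
of Lemma~\ref{lem:identity}, we have $x=A^*h$ and $y=B^*h$, and
\eqref{eq:nice} gives $G_{ij}=\overline{c_i}c_j$. Hence
$\|A^*h\|^2-\|B^*h\|^2=|\sum_j c_j|^2\ge0$, and $AA^*\succeq BB^*$ by
density.

Choose a contraction $C\in\Mw$ with $AC=B$, so that $y=C^*x$. Fix
$\omega\in\Omega$. Since $C^*$ preserves $\cH_\omega=\ker Q_\omega$,
\[
  \|Q_\omega y\|=\|Q_\omega C^*Q_\omega x\|\le\|Q_\omega x\|.
\]
By \eqref{eq:nice} the kernel $k$ has no zeros, so \eqref{eq:np} defines a
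function $L_\omega$. Now \eqref{eq:identity} gives
\[
  \sum_{i,j}L_\omega(z_i,z_j)\,\overline{c_i}c_j\ge0 .
\]
The points $z_j$ and the scalars $c_j$ are arbitrary, so $L_\omega$ is
positive semi-definite. \qed

\subsection{The converse}
Suppose $k$ is a complete Pick kernel, and let $A,B\in\Mw$ satisfy
$AA^*\succeq BB^*$. Call a contraction $X:\cD\to\cH$ \emph{fibered} if
every vector in $\cD$ is a finite sum $\sum_j x_j$ of vectors $x_j\in\cD$
such that $x_j$ and $Xx_j$ lie in a common fiber $\cH_{z_j}$. The map
\[
  A^*h\mapsto B^*h\qquad(h\text{ in the linear span of the fibers})
\]
is a well-defined contraction because $\|B^*h\|\le\|A^*h\|$, and it is
fibered by Lemma~\ref{lem:fibers}. The union of a chain of fibered
contractions is a fibered contraction. By Zorn's lemma, this map has a
maximal fibered extension $X:\cD\to\cH$.

Fix $\omega\in\Omega$. Given $x\in\cD$, write $x=\sum_j x_j$ as above and
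put $y_j=Xx_j$. The matrix $(G_{ij})$ of Lemma~\ref{lem:identity} is
positive semi-definite because $X$ is a contraction. By the Schur product
theorem, the right side of \eqref{eq:identity} is nonnegative. That is,
\[
  \|Q_\omega Xx\|\le\|Q_\omega x\|\qquad(x\in\cD).
\]
Lemma~\ref{lem:extend} therefore extends $X$ to a contraction on
$\cD+\cH_\omega$ that preserves $\cH_\omega$. This extension is fibered, so
by maximality it equals $X$.

Thus $\cD$ contains every fiber, and $X$ preserves every fiber. Let $C^*$
be the continuous extension of $X$ to $\cH$. Then $\|C\|\le1$ and
$C^*A^*=B^*$, and $C\in\Mw$ by Lemma~\ref{lem:fibers}. \qed

\begin{remark}
When $H^2(k)$ is separable, induction can replace Zorn's lemma. Choose
points $\omega_n$ such that $\{k_{\omega_n}\}$ is dense in
$\{k_z:z\in\Omega\}$, and extend at $\omega_1,\omega_2,\dots$ in turn. The
result is densely defined, and its continuous extension $C^*$ satisfies
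$Q_zC^*(I-Q_z)=0$ for $z=\omega_1,\omega_2,\dots$. Since $Q_z$ depends norm
continuously on the nonzero vector $k_z$, the same equation holds for
all $z$.
\end{remark}

\section{The Proof of Theorem \ref{thm:aux}}
\label{sec:aux}

As in \cite{MT}, we take a direct sum of finite problems whose solutions
must have large norm. The finite problems are modeled on the bidisk example
there, but are chosen so that one construction serves all the spaces.

On the polydisk, $k(z,w)=\prod_j(1-z_j\overline{w_j})^{-1}$. On the ball,
with the usual normalization, $k(z,w)=(1-\ip zw)^{-\alpha}$ for an integer
$\alpha\ge2$. In both cases $k(z,w)=\sum_a c_az^a\overline w^a$, where $a$
runs over all multi-indices and $c_a>0$. The functions $\sqrt{c_a}\,z^a$
are multipliers and form an orthonormal basis. Let $r_n$ be the finite row
of those of degree $n$, and let $R_n$ be the row operator of multiplication
by $r_n$. Then $r_n(z)r_n(w)^*$ is the part of $k$ of degree $n$ in $z$.
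On the ball it equals $\gamma_n\ip zw^n$, where
\[
  \gamma_n=\prod_{j=1}^{\alpha-1}\Bigl(1+\frac nj\Bigr).
\]
Note that $\gamma_n\gamma_m\ge\gamma_{n+m}$ and $\gamma_n\ge n+1$. On the
polydisk, $r_n$ consists of at least $n+1$ monomials. Hence in all cases
\begin{equation}\label{eq:growth}
  \sup_z\|r_n(z)\|^2\ge n+1 .
\end{equation}

The operator $M_{z^b}^*$ sends $z^a$ to $(c_{a-b}/c_a)z^{a-b}$ if $b\le a$
coordinatewise, and to $0$ otherwise. Therefore
\[
  R_nR_n^*z^a=\lambda_n(a)z^a,\qquad
  \lambda_n(a)=\sum_{b\le a,\ |b|=n}\frac{c_bc_{a-b}}{c_a}.
\]
If $|a|\le n$, then $\lambda_n(a)$ is $0$ or $1$. If $|a|\ge n$, then
$\lambda_n(a)\ge1$. Indeed, on the polydisk it is a nonempty sum of ones.
On the ball it equals $\gamma_n\gamma_{|a|-n}/\gamma_{|a|}$, because
$c_a\lambda_n(a)$ is the coefficient of $z^a\overline w^a$ in
$\gamma_n\ip zw^nk(z,w)$. Put $t_n=\|R_n\|$. Considering $|a|\le n$ and
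$|a|>n$ separately gives $\lambda_n(a)\le1+t_n^2\lambda_{n+1}(a)$. Thus
\[
  R_nR_n^*\preceq I+t_n^2R_{n+1}R_{n+1}^* .
\]
Let $A_n,B_n\in\Mw$ have first rows $[\,I\ \ t_nR_{n+1}\ \ 0\ \cdots]$ and
$[\,R_n\ \ 0\ \cdots]$, and zeros elsewhere. Then
$A_nA_n^*\succeq B_nB_n^*$.

Suppose $A_nY=B_n$ with $Y\in\Mw$. By Lemma~\ref{lem:fibers}, the entries
of $Y$ are multipliers, and their symbols are holomorphic since
$1\in H^2(k)$. Let $\phi$ be the first row of symbols, truncated to the
length of $r_n$. Applying $Y^*$ to $k_z\otimes e_1$ gives
$\|\phi(z)\|\le\|Y\|$. The equation $A_nY=B_n$ shows that the Taylor series
of $\phi-r_n$ has only terms of degree greater than $n$. Hence
\[
  r_n(z)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}\phi(e^{i\theta}z)\,d\theta,
\]
and \eqref{eq:growth} yields $\|Y\|^2\ge n+1$.

Identify $\bigoplus_{n\ge1}\ell^2$ with $\ell^2$, and set
$A=\bigoplus_n A_n/\|A_n\|$ and $B=\bigoplus_n B_n/\|A_n\|$. These are
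contractions with $AA^*\succeq BB^*$. By Lemma~\ref{lem:fibers} they belong
to $\Mw$, as do the diagonal blocks of any $X\in\Mw$. If $AX=B$, then the
$n$th diagonal block of $X$ solves $A_nY=B_n$. Thus $\|X\|^2\ge n+1$ for
every $n$, which is impossible. \qed

\section{An Example and a Question}
\label{sec:eg}

Identity~\eqref{eq:identity} turns a failure of the complete Pick property
for a nice kernel into an explicit obstruction to factorization.

\begin{example}
For the Bergman kernel $k(z,w)=(1-z\overline w)^{-2}$, take
$p(z)=[\,1\ \ z^2\ \ 0\ \cdots]$ and $q(z)=[\,\sqrt2\,z\ \ 0\ \cdots]$.
Define $A$ and $B$ as in the forward implication. Here
$L_0(z,w)=2z\overline w-z^2\overline w^2$. For
$h=(k_r+k_{-r})\otimes e_1$ with $0<r<1$, identity~\eqref{eq:identity}
gives
\[
  \|Q_0A^*h\|^2-\|Q_0B^*h\|^2=-4r^4<0 .
\]
So no contraction sending $A^*h$ to $B^*h$ can preserve even the single
fiber $\cH_0$.
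\end{example}

\begin{problem}
Suppose that, for all $A,B\in\Mw$, the inequality $AA^*\succeq BB^*$
implies $AQ_\omega A^*\succeq BQ_\omega B^*$ for every $\omega$. The
arguments of Section~\ref{sec:main} show that this condition is necessary
for the Douglas property, and that it is sufficient when $k$ is nice. Is it
sufficient for every kernel?
\end{problem}

\end{document}
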